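\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bL}{\mathbf L}\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}\newcommand{\TT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}\newcommand{\pic}{\mathbf{pic}}
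\newcommand{\op}{\mathrm{op}}\newcommand{\id}{\mathrm{id}}
\newcommand{\dgl}{\textup{-gl}}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\CAT}{CAT}\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\UCom}{UCom}\DeclareMathOperator{\UMon}{UMon}
\DeclareMathOperator{\umon}{umon}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Fam}{Fam}\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator*{\colim}{colim}

\title{Global Picard Spaces for Compact Lie Groups}
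\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\"utzst\"uck assembled the Picard spectra of the equivariant ring spectra underlying an ultra-commutative ring spectrum $R$ into one global object, for finite groups. We treat all compact Lie groups: we construct an ultra-commutative monoid $\pic(R)$ with fixed points $\pic(R)^G\simeq\Pic(\Mod_{\res_GR}(\Sp_G))$, whose transfers are the norms of modules and whose loop object is the ultra-commutative monoid of units $\GL_1(R)$. The construction also applies to ring spectra with an action of a compact Lie group.

We then show that, in contrast to the finite case, one cannot ask for a genuine spectrum. There is an $R$ such that for no compact Lie group $G$ of positive dimension is $\pic(R)$ the infinite loop space of a genuine $G$-spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

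\subsection*{Picard Spaces and Compact Lie Groups}

The invertible objects of a symmetric monoidal category\footnote{Categories are $\infty$-categories unless they are visibly ordinary ones.} $\cC$ form an $\E_\infty$-group $\Pic(\cC)$, its Picard space. An ultra-commutative ring spectrum $R$, that is, a commutative orthogonal ring spectrum, has an underlying $G$-ring spectrum $\res_GR$ for every compact Lie group $G$. It therefore gives a family of Picard spaces
\[
 \Pic(\Mod_{\res_GR}(\Sp_G)),
\]
related by restriction along continuous homomorphisms and by norms along inclusions of finite index. Schwede \cite[Remark 5.1.18]{Global} asked for a single global object encoding this family.

For finite groups this was answered by P\"utzst\"uck \cite[Theorem A]{Put}. He constructs a global spectrum, with respect to finite groups, whose genuine fixed points are the corresponding Picard spectra. He also gives a compatible construction for commutative $G$-ring spectra with $G$ finite. Both rest on the description of genuine spectra as spectral Mackey functors on finite $G$-sets or finite groupoids, which is specific to finite groups.

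Schwede's global homotopy theory is set up for all compact Lie groups, and we answer the question in this generality. The global objects which have all restrictions and the transfers of finite index are the \emph{ultra-commutative monoids}, the strictly commutative monoids in orthogonal spaces. To treat the equivariant and global cases together, we let a compact Lie group $\Gamma$ act on everything. We write $\UCom_{\Gamma\dgl}$ and $\UMon_{\Gamma\dgl}$ for the categories of ultra-commutative ring spectra and monoids with $\Gamma$-action, localized at the $\Gamma$-global equivalences. An object $M$ of the latter has fixed points $M^\phi$ for every continuous homomorphism $\phi\colon G\to\Gamma$ from a compact Lie group.

\begin{introthm}[Construction \ref{con:pic}, Theorems \ref{thm:pic} and \ref{thm:units}]\label{A}
For every compact Lie group $\Gamma$ there is a functor
\[
 \pic_\Gamma\colon\UCom_{\Gamma\dgl}\to\UMon_{\Gamma\dgl}
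\]
with the following equivalences, all natural in $R$.
\begin{enumerate}
\item For every compact Lie group $G$ and every $\phi\colon G\to\Gamma$, an equivalence of $\E_\infty$-groups
\[
 \pic_\Gamma(R)^\phi\simeq\Pic(\Mod_{\phi^*R}(\Sp_G)).
\]
Up to homotopy, these identify the restrictions of $\pic_\Gamma(R)$ with restriction of modules, and its transfers with the norms of modules.
\item An equivalence $\Omega\,\pic_\Gamma(R)\simeq\GL_1(R)$ in $\UMon_{\Gamma\dgl}$.
\item For every continuous homomorphism $\beta\colon\Gamma'\to\Gamma$ of compact Lie groups, an equivalence $\beta^*\pic_\Gamma(R)\simeq\pic_{\Gamma'}(\beta^*R)$.
\end{enumerate}
\end{introthm}

The global case is $\pic\coloneqq\pic_1$. The $\Gamma$-equivariant case is obtained by letting $\phi$ run through the inclusions of closed subgroups.

For finite groups, grouplike ultra-commutative monoids can be delooped to connective spectra, see Remark \ref{rem:finite}. One might hope for the same here. However, a genuine spectrum for a group of positive dimension also has dimension shifting transfers, and these need not exist on Picard spaces.

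\begin{introthm}[Theorem \ref{thm:no} and Corollary \ref{cor:no}]\label{B}
There is an ultra-commutative ring spectrum $R$ such that, for every compact Lie group $G$ of positive dimension, the underlying $G$-space of $\pic(R)$ is not equivalent to $\Omega^\infty X$ for any $X\in\Sp_G$. In particular, $\pic(R)$ is not the infinite loop space of a global spectrum.
\end{introthm}

So the spectrum-valued form of \cite[Theorem A]{Put} fails for every compact Lie group which is not finite. The obstruction lives in $\GL_1(R)$, and hence applies to any construction of a Picard space which deloops the units.

\subsection*{Algebraic Theories and Bundles of Modules}

An ultra-commutative monoid is a rigid object, while Picard spaces arise from a localization. We pass between the two by means of an algebraic theory. For $\phi\colon G\to\Gamma$, a nonzero faithful $G$-representation $V$ and a simplex $D$, there is a free ultra-commutative monoid on a $D$-parametrized family of $G$-fixed points in level $V$. Finite coproducts of these span an ordinary category $\cT$. For a functor $F$ on $\cT^\op$ we write $F(\phi,V,D)$ for its value on this free monoid.

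\begin{introthm}[Theorem \ref{thm:real}]\label{C}
There is a functor $\Rea\colon\Fun^\times(\cT^\op,\Spc)\to\UMon_{\Gamma\dgl}$ with
\[
 \Rea(F)^\phi\simeq\colim_V\colim_{[k]\in\Delta^\op}F(\phi,V,\Delta^k),
\]
which sends the functor represented by an ultra-commutative monoid $M$ to $M$.
\end{introthm}

To deduce Theorem \ref{A}, we have to make module categories into a functor on $\cT^\op$. This splits into two tasks:
\begin{enumerate}
\item[$(\dagger)$] find a class of point-set modules which is closed under restrictions, smash products and norms, and on which these operations are homotopical;
\item[$(\star)$] make the operations coherent.
\end{enumerate}
For $(\star)$ we use \emph{multiplicative bundles of $R$-modules} on an ultra-commutative monoid. Such bundles can be pulled back along any morphism, which provides the coherence. On a free monoid they are determined by equivariant modules attached to the generators, and pullback turns out to be built from the operations in $(\dagger)$.

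\subsection*{Outline}
Section \ref{sec:rec} fixes notation and lists the results we use about orthogonal spaces and spectra. Section \ref{sec:real} proves Theorem \ref{C}. In Section \ref{sec:mod} we carry out $(\dagger)$ and $(\star)$, and in Section \ref{sec:pic} we deduce Theorem \ref{A}. Section \ref{sec:no} contains the example for Theorem \ref{B}.

\subsection*{Relation to other work}
The closest earlier result is \cite[Theorem A]{Put}. From that paper we take the plan of first producing norms formally on the point-set level, then localizing, and finally passing to invertible objects. Normed module categories go back to Bachmann--Hoyois \cite{BH}. The comparison of strict and normed commutative rings in \cite{LLP} is for finite groups, as are the Picard $G$-spectra of Kong--May--Zou \cite{KMZ}.

Two recent papers concern compact Lie groups. Brink--Lenz \cite{BL} assemble the symmetric monoidal categories $\Sp_G$ and their restriction functors into a global category, using a continuous Borel construction. Hilman--Juran--Stewart \cite{HJS} construct coherent finite index norms on $G$-spectra for one fixed compact Lie group $G$. On invertible objects, these give the restrictions, respectively the transfers between subgroups of $G$, for $R=\Sph$. Theorem \ref{A} combines all restrictions with all finite index norms, allows every $R$, lands in strict ultra-commutative monoids, and identifies the loop object. Its proof uses neither paper.

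Theorem \ref{C} is a multiplicative Elmendorf construction in the spirit of Costenoble--Waner \cite{CW} and \cite{KMZ}; it relies on the rigidification of homotopy algebras due to Badzioch and Bergner \cite{Bergner}. Regarding global spaces as stacks, which is implicit in Section \ref{sub:bun}, is due to Gepner--Henriques \cite{GH}. Norms originate with Greenlees--May \cite{GM} and Hill--Hopkins--Ravenel, and Lemma \ref{lem:cell} follows the cell inductions of \cite[Appendix B]{HHR}. Multiplicative fibrant replacements like the one in Lemma \ref{lem:homotopical} appear in work of Kro \cite{Kro}.

\section{Recollections on Orthogonal Spaces and Spectra}\label{sec:rec}

Groups are compact Lie groups, homomorphisms are continuous, subgroups are closed, and representations are orthogonal and finite dimensional. We fix a complete universe $\cU_G$ for each group $G$. Topological spaces are compactly generated and weak Hausdorff unless stated otherwise. We write $\Spc$ for the $\infty$-category of spaces and $\CAT$ for that of large categories. The group $\Gamma$ is fixed.

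\subsection{Ultra-commutative Monoids}

Our references are \cite[Chapters 1 and 2]{Global} and, for general $\Gamma$, \cite{Barrero}. Let $\bL$ be the topological category of finite dimensional inner product spaces and linear isometric embeddings, symmetric monoidal under $\oplus$. An \emph{orthogonal $\Gamma$-space} is a continuous functor from $\bL$ to $\Gamma$-spaces. These form a symmetric monoidal category under the Day convolution $\boxtimes$. Its commutative monoids, equivalently the lax symmetric monoidal continuous functors, are the \emph{ultra-commutative $\Gamma$-monoids}. They form an ordinary category $\umon_\Gamma$, with free objects $\PP Y=\coprod_nY^{\boxtimes n}/\Sigma_n$.

\begin{definition}
Let $Y$ be an orthogonal $\Gamma$-space, $\phi\colon G\to\Gamma$ a homomorphism and $V$ a $G$-representation. We write $Y(V)^\phi$ for the fixed points of the diagonal action of $G$ through $\phi$ and through $V$, and put
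\[
 Y^\phi\coloneqq\colim_{V\subset\cU_G}Y(V)^\phi\in\Spc.
\]
A map is a \emph{$\Gamma$-global equivalence} if every $(-)^\phi$ inverts it. The localization of $\umon_\Gamma$ at these maps is $\UMon_{\Gamma\dgl}$. For $\Gamma=1$ we write $Y^G$, and call the homotopy colimit of the $G$-spaces $Y(V)$, $V\subset\cU_G$, the \emph{underlying $G$-space} of $Y$.
\end{definition}

The fixed points of $M\in\umon_\Gamma$ carry the following natural structure.
\begin{itemize}
\item $M^\phi$ is an $\E_\infty$-monoid. Indeed, it is also the colimit of the lax symmetric monoidal functor $V\mapsto M(V)^\phi$ on the topological category of $G$-representations and equivariant embeddings.
\item For $\alpha\colon K\to G$, equivariant embeddings $\alpha^*V\to W$ give maps $M(V)^\phi\to M(W)^{\phi\alpha}$. These induce the \emph{restriction} $M^\phi\to M^{\phi\alpha}$.
\item For $H\leq G$ of finite index, the maps
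\[
 M(V)^{\phi|_H}\to M(\Ind_H^GV)^\phi,\qquad y\mapsto\textstyle\prod_{gH\in G/H}g\cdot y
\]
induce the \emph{transfer} $M^{\phi|_H}\to M^\phi$. Here $g$ acts by $\phi(g)$ and by the isometry from $V$ to the summand $gV$ of $\Ind_H^GV$.
\end{itemize}

\begin{lemma}\label{lem:lex}
The category $\UMon_{\Gamma\dgl}$ is pointed and has finite limits. The functors $(-)^\phi$ preserve finite limits and are jointly conservative.
\end{lemma}
\begin{proof}
Call $f$ a fibration if each $f(V)^\phi$ is a Serre fibration. Filtered colimits in $\Spc$ are left exact, so $(-)^\phi$ sends pullbacks along fibrations to pullbacks. Hence $\umon_\Gamma$ is a pointed category of fibrant objects, with levelwise path spaces as path objects. By \cite[Section 7.5]{Cisinski} its localization has finite limits, and these are preserved by the functors $(-)^\phi$. Every morphism in the localization has the form $fw^{-1}$ with $w$ a weak equivalence, which gives conservativity.
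\end{proof}

A morphism $M'\to M$ in $\UMon_{\Gamma\dgl}$ \emph{exhibits $M'$ as the units of $M$} if each $M'^\phi\to M^\phi$ is an equivalence onto the invertible components. This determines $M'$: by Lemma \ref{lem:lex}, the fiber product of two such morphisms projects to either source by an equivalence. For $\Gamma=1$ these are the global units of \cite[Section 2.5]{Global}.

\subsection{Equivariant Spectra}\label{sub:spectra}

An orthogonal $G$-spectrum is an orthogonal spectrum with a continuous $G$-action. A \emph{$\pi_*$-isomorphism} is a map inducing isomorphisms on $\pi_*^H$ for all $H\leq G$, and localizing at these gives $\Sp_G$. By a \emph{$G$-ring} we mean a commutative monoid in orthogonal $G$-spectra. The category $\UCom_{\Gamma\dgl}$ is the localization of $\Gamma$-rings at the maps $f$ such that every $\phi^*f$ is a $\pi_*$-isomorphism. We make no cofibrancy assumptions on rings.

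The symmetric monoidal functor $\Sigma^\infty_+$ from orthogonal spaces to orthogonal spectra has a right adjoint, given by $(\Omega^\bullet X)(V)=\map_*(S^V,X(V))$ \cite[Section 4.1]{Global}. For a $\Gamma$-ring $R$ we get $\Omega^\bullet R\in\umon_\Gamma$, and $\GL_1(R)$ denotes its units.

Let $F_V$ be the free orthogonal spectrum in level $V$, and put
\[
 \Lambda_V\coloneqq\Sigma^\infty_+\bL(V,-)\cong F_V\wedge S^V.
\]
This is a continuous symmetric monoidal functor of $V\in\bL^\op$. If $V$ is a $G$-representation, then $F_V$ and $\Lambda_V$ are orthogonal $G$-spectra. We use two facts.

\begin{enumerate}
\item[(S1)] For a $G$-ring $A$, the $A$-modules form a topological, symmetric monoidal model category whose weak equivalences are the $\pi_*$-isomorphisms. Its cofibrations are generated by the maps $A\wedge(G_+\wedge_HF_V)\wedge(S^{k-1}\to D^k)_+$, for $H\leq G$ and $H$-representations $V$. A module $X$ is fibrant if and only if $X(V)^H\to\map_*(S^W,X(V\oplus W))^H$ is a weak equivalence for all $H$ and all $H$-representations $V,W$. See \cite[Section 1.2]{DHLPS} and \cite[Theorem 4.1]{SS}.
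\item[(S2)] For a $G$-representation $V$, the map $\lambda\colon\Lambda_V\to\Lambda_0=\Sph$ is a $\pi_*$-isomorphism \cite[Lemma III.4.5]{MM}. For every orthogonal $G$-spectrum $X$, so is the induced map to the function spectrum, $X\to Q_VX\coloneqq F(\Lambda_V,X)=\Omega^V\sh^VX$ \cite[Proposition 3.1.25]{Global}.
\end{enumerate}

The symmetric monoidal category underlying (S1) is $\Mod_A(\Sp_G)$. This follows from \cite[Proposition 5.29]{MNN}: the forgetful functor is conservative and preserves colimits, and the projection formula holds because $\Sp_G$ is generated by dualizable objects.

\section{Realizing Ultra-commutative Monoids}\label{sec:real}

For a group $K$, a compact Hausdorff $(\Gamma\times K)$-space $Z$ and a faithful $K$-representation $V$, we consider the orthogonal $\Gamma$-space
\[
 Y(Z,K,V)\coloneqq(Z\times\bL(V,-))/K,\qquad k(z,\iota)=(kz,\iota k^{-1}).
\]
The action of $K$ is free, so in each level the quotient map is a principal $K$-bundle.

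\begin{definition}
Let $\phi\colon G\to\Gamma$ be a homomorphism, $V$ a nonzero faithful $G$-representation, and $D=\Delta^k$ a topological simplex. Let $\Gamma$ act on $\Gamma\times D$ by left translation and $G$ by $g(\gamma,d)=(\gamma\phi(g)^{-1},d)$. We call
\[
 P(\phi,V,D)\coloneqq Y(\Gamma\times D,G,V)
\]
a \emph{probe}. Maps $P(\phi,V,D)\to Y$ correspond to continuous maps $D\to Y(V)^\phi$. Let $\cT=\cT_\Gamma\subseteq\umon_\Gamma$ be the full subcategory of monoids which are free on a finite disjoint union of probes.
\end{definition}

Given probes $P_i=P(\phi_i,V_i,D_i)$ for $i\in I$, we have
\begin{equation}\label{eq:free}
 \PP\Bigl(\coprod_iP_i\Bigr)\cong\coprod_{n=(n_i)}Y(Z_n,K_n,V_n),
\end{equation}
where $n$ runs through the finitely supported tuples of natural numbers, and
\[
 Z_n=\prod_i(\Gamma\times D_i)^{n_i},\qquad K_n=\prod_i\Sigma_{n_i}\wr G_i,\qquad V_n=\bigoplus_iV_i^{n_i}.
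\]
The representation $V_n$ is faithful because each $V_i$ is faithful and nonzero.

The category $\cT$ is essentially small and has finite coproducts and a zero object. A \emph{$\cT$-algebra} is a functor $F$ on $\cT^\op$ preserving finite products, with values in $\Spc$ unless we say otherwise. We abbreviate $F(\phi,V,D)\coloneqq F(\PP P(\phi,V,D))$. Every $M\in\umon_\Gamma$ gives a set-valued $\cT$-algebra $h_M=\Hom(-,M)$. By the Yoneda lemma, the restrictions and transfers of Section \ref{sec:rec}, between nonzero faithful levels, are represented by morphisms of $\cT$. Hence they act on every $\cT$-algebra.

For $\beta\colon\Gamma'\to\Gamma$, maps $P(\phi,V,D)\to\beta^*M$ are the same as maps $P(\beta\phi,V,D)\to M$. So there is a functor $\beta_!\colon\cT_{\Gamma'}\to\cT_\Gamma$ preserving finite coproducts, with $h_{\beta^*M}\cong h_M\circ\beta_!$.

\begin{theorem}\label{thm:real}
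There is a functor $\Rea\colon\Fun^\times(\cT^\op,\Spc)\to\UMon_{\Gamma\dgl}$ with the following natural equivalences.
\begin{enumerate}
\item $\Rea(F)^\phi\simeq\colim_V\colim_{[k]\in\Delta^\op}F(\phi,V,\Delta^k)$, where $V$ runs through the nonzero faithful subrepresentations of $\cU_G$. The resulting maps $F(\phi,V,*)\to\Rea(F)^\phi$ commute with restrictions and transfers up to homotopy.
\item $\Rea(h_M)\simeq M$. Under (1), this is given on fixed points by the identification of $M(V)^\phi$ with its singular complex.
\item $\beta^*\Rea(F)\simeq\Rea(F\circ\beta_!)$ for $\beta\colon\Gamma'\to\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a simplicial object $M_\bullet$ of $\umon_\Gamma$ \emph{split} if its degeneracies are inclusions of summands of orthogonal $\Gamma$-spaces. Geometric realization commutes with finite products and with fixed points \cite[Proposition B.1]{Global}. For a simplicial space whose degeneracies are summand inclusions, it computes the homotopy colimit \cite[Appendix A]{Segal}. So for split $M_\bullet$ the levelwise realization $|M_\bullet|$ is an ultra-commutative $\Gamma$-monoid with
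\begin{equation}\label{eq:split}
 |M_\bullet|(V)^\phi\simeq\colim_{[k]\in\Delta^\op}\colim_{[m]\in\Delta^\op}h_{M_m}(\phi,V,\Delta^k).
\end{equation}
This is natural in $M_\bullet$ and $V$, and compatible with restrictions and transfers.

Choose a set of representatives for the isomorphism classes of probes. Let $U$ send a set-valued $\cT$-algebra $A$ to the family of sets $(A(\PP P))_P$. For a family of sets $S=(S_P)$ put $t(S)=\PP(\coprod_PS_P\times P)$. We claim that $h_{t(S)}$ is the free set-valued $\cT$-algebra on $S$. For finite $S$ this is the Yoneda lemma. Since simplices are connected, a map from a probe to $t(S)$ lands in one summand of \eqref{eq:free}. Therefore $h_{t(S)}$ is the filtered union of the $h_{t(S')}$ over the finite $S'\subseteq S$, and the claim follows. As a consequence,
\begin{equation}\label{eq:ff}
 \Hom(t(S),M)\cong\Hom(h_{t(S)},h_M)\quad\text{for all }M\in\umon_\Gamma.
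\end{equation}

Let $\bot A=h_{t(UA)}$ be the comonad of the free--forgetful adjunction. For a simplicial set-valued $\cT$-algebra $A_\bullet$, let $cA_\bullet\to A_\bullet$ be the diagonal of the comonad resolution, so that $cA_m=\bot^{m+1}A_m$. This map is an objectwise weak equivalence, as the resolution acquires an extra degeneracy after applying $U$. By \eqref{eq:ff} we have $cA_\bullet=h_{M_\bullet(A)}$ for a simplicial ultra-commutative $\Gamma$-monoid $M_\bullet(A)$ depending functorially on $A_\bullet$. Its degeneracies are free on injections of generating sets, so it is split by \eqref{eq:free}.

We put $\Rea(A_\bullet)=|M_\bullet(A)|$. By \eqref{eq:split} this satisfies (1), and in particular sends objectwise weak equivalences to $\Gamma$-global equivalences. The localization of simplicial set-valued $\cT$-algebras at the objectwise weak equivalences is $\Fun^\times(\cT^\op,\Spc)$, see \cite{Bergner} or \cite[Corollary 5.5.9.3]{HTT}. This defines $\Rea$.

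If $M_\bullet$ is split and $A_\bullet=h_{M_\bullet}$, then $cA_\bullet\to A_\bullet$ corresponds under \eqref{eq:ff} to a map $M_\bullet(A)\to M_\bullet$. By \eqref{eq:split} it realizes to an equivalence $\Rea(h_{M_\bullet})\simeq|M_\bullet|$. For constant $M_\bullet$ this is (2). Applied to $\beta^*M_\bullet(A)$ it gives
\[
 \beta^*\Rea(A_\bullet)=|\beta^*M_\bullet(A)|\simeq\Rea(cA_\bullet\circ\beta_!)\simeq\Rea(A_\bullet\circ\beta_!),
\]
which is (3).
\end{proof}

\begin{definition}
A $\cT$-algebra $F$ is \emph{static} if the map $F(\phi,V,*)\to F(\phi,V',D)$ induced by $V\subseteq V'$ and $D\to*$ is always an equivalence.
\end{definition}

\begin{corollary}\label{cor:static}
For static $F$ we have natural equivalences $\Rea(F)^\phi\simeq F(\phi,V,*)$ and $\Rea(\Omega F)\simeq\Omega\Rea(F)$.
\end{corollary}
\begin{proof}
The diagram in Theorem \ref{thm:real}(1) consists of equivalences and has a weakly contractible indexing category. This gives the first claim. Since $\Omega F$ is static too, the canonical map $\Rea(\Omega F)\to\Omega\Rea(F)$ is an equivalence by Lemma \ref{lem:lex}.
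\end{proof}

\section{Modules}\label{sec:mod}

In this section we assemble the categories $\Mod_{\phi^*R}(\Sp_G)$ into a static $\cT$-algebra of symmetric monoidal categories.

\subsection{Cellular Families}\label{sub:cell}

Let $A$ be a $G$-ring and $Z$ a compact Hausdorff $G$-space. We write $\Fam(A;Z)$ for the ordinary category of $G$-equivariant $A$-modules in orthogonal spectra parametrized over $Z$. As in \cite{MS}, total spaces are $k$-spaces which need not be weak Hausdorff. We only need the following point-set facts \cite[Chapters 2 and 11]{MS}. The category $\Fam(A;Z)$ is cocomplete and symmetric monoidal under the fiberwise smash product $\wedge_A$, which preserves colimits in each variable. Pullback in $Z$ is symmetric monoidal and preserves colimits. For $r\colon Z\to*$, the functor $r^*$ has a left adjoint $r_!$, which collapses the section, and $r_!r^*X=Z_+\wedge X$. In this subsection the base is a simplex $D$ with trivial action.

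For a Euclidean $G$-vector bundle $\xi$ of rank $m$ over $B$, with frame bundle $\mathrm{Fr}(\xi)$, put $F(B,\xi)=\mathrm{Fr}(\xi)_+\wedge_{O(m)}F_{\mathbb R^m}$. There are natural symmetric monoidal isomorphisms $F(B,\xi)\wedge F(B',\xi')\cong F(B\times B',\xi\times\xi')$.

\begin{definition}
A \emph{$G$-cell} is a map $F(S(\nu),\xi)\to F(D(\nu),\xi)$, where $\xi$ and $\nu$ are smooth Euclidean $G$-vector bundles over a closed smooth $G$-manifold $B$, and $\xi$ is pulled back to the sphere and disk bundles of $\nu$.

An object of $\Fam(A;D)$ is \emph{cellular} if it is the colimit of a sequence
\[
 *=X^{(-1)}\to X^{(0)}\to X^{(1)}\to\cdots
\]
in which each map is a cobase change of a coproduct of maps $r^*(A\wedge c)$ for $G$-cells $c$. These objects span a full subcategory $\Cell(A;D)$. Its \emph{weak equivalences} are the maps which are $\pi_*$-isomorphisms on every fiber. We put $\Cell(A)=\Cell(A;*)$.
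\end{definition}

The frame bundle of $\xi$ over $D(\nu)$ is a compact smooth $(G\times O(m))$-manifold with free $O(m)$-action. By Illman's theorem \cite{Illman}, it and its boundary form a finite equivariant CW pair. Hence $G$-cells are cofibrations between cofibrant objects. The objects of $\Cell(A)$ are built from weak Hausdorff pieces along closed inclusions. They are therefore levelwise weak Hausdorff, and cofibrant in the sense of (S1).

Conversely, the generating cofibrations of (S1) have the form $A\wedge c$, with $B=G/H$. The countable small object argument thus gives a functorial cellular replacement. Together with the next lemma, this shows that the localization of $\Cell(A)$ at its weak equivalences is the symmetric monoidal category $\Mod_A(\Sp_G)$.

\begin{construction}
Let $H\leq G$ have finite index and let $X\in\Fam(\res^G_HA;D)$. For a coset $s\in G/H$ put $X_s=s_+\wedge_HX$, with $A$ acting by $a\cdot[g,x]=[g,(g^{-1}a)x]$. An element $g\in G$ maps $X_s$ to $X_{gs}$. This makes the \emph{norm}
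\[
 N_H^GX\coloneqq\bigwedge_{s\in G/H}X_s\qquad\text{(smash product over $A$)}
\]
an object of $\Fam(A;D)$. Over a point, it is the Hill--Hopkins--Ravenel norm of $X$, followed by extension of scalars along the multiplication from the norm of $A$ to $A$.
\end{construction}

\begin{lemma}\label{lem:cell}
The unit is cellular, and the following operations preserve cellular families:
\begin{enumerate}
\item pullback along a continuous map of simplices;
\item restriction along a homomorphism $\alpha\colon K\to G$;
\item extension of scalars along a continuous $D$-family of $G$-ring maps $A\to A'$;
\item smash products over $A$, and norms.
\end{enumerate}
\end{lemma}
\begin{proof}
The unit has one cell, with $B=*$ and $\xi=\nu=0$. The first three operations preserve colimits. They send $r^*(A\wedge c)$ to $r^*(A\wedge c)$, $r^*(\alpha^*A\wedge\alpha^*c)$ and $r^*(A'\wedge c)$, respectively, and $\alpha^*c$ is a $K$-cell.

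For the norm, suppose that $X^{(j-1)}\to X^{(j)}$ is a cobase change of the coproduct of cells $c_j$. Filter $N_H^GX$ by the objects
\[
 N^{(d)}=\colim_{\sum j_s\leq d}\ \bigwedge_sX_s^{(j_s)},
\]
where the colimit is over the indicated subposet of $\mathbb N^{G/H}$. Since $\wedge_A$ preserves colimits in each variable, $N^{(d-1)}\to N^{(d)}$ is a cobase change of
\[
 \coprod_{\sum j_s=d}\ \mathop{\square}_{s\in G/H}\,(c_{j_s})_s,
\]
where $\square$ denotes the pushout product. The pushout square is $G$-equivariant. Expanding the coproducts $c_j$, this map becomes a coproduct over $G/H$-tuples of individual cells, and $G$ permutes these tuples with finite orbits.

The pushout product of the cells given by $(B_s,\xi_s,\nu_s)$ is the cell given by $(\prod B_s,\prod\xi_s,\prod\nu_s)$. Here we identify $\prod D(\nu_s)$ with $D(\prod\nu_s)$ by radial rescaling, which commutes with isometries and permutations of the factors. Each orbit of tuples therefore contributes one $G$-cell, whose base is the disjoint union of the manifolds $\prod B_s$ over that orbit. This proves that $N_H^GX$ is cellular. The same filtration, with two factors and no permutations, handles $X\wedge_AX'$.
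\end{proof}

\begin{lemma}\label{lem:homotopical}
The operations of Lemma \ref{lem:cell} preserve weak equivalences between cellular families.
\end{lemma}
\begin{proof}
All operations commute with passage to fibers, so we may assume $D=*$. Smash products and extension of scalars are covered by (S1). It remains to treat restrictions and norms.

For an ascending sequence $0=U_0\subseteq U_1\subseteq\cdots$ of representations, consider the mapping telescope of the modules $Q_{U_i}X$. We write it as a coend
\[
 QX=\int^{i\in\mathbb N}[i,\infty)_+\wedge Q_{U_i}X.
\]
By (S2), the inclusion $\eta\colon X\to QX$ is a $\pi_*$-isomorphism for every $X$. If the $U_i$ exhaust a complete universe, then $QX$ is fibrant. Indeed, the map in the fibrancy condition of (S1) is then a homotopy colimit of loop maps. On homotopy groups it is $\pi_k^H(\sh^VX)\to\pi_k^H(Q_W\sh^VX)$, which is an isomorphism by (S2).

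Let $\Phi$ be $\alpha^*$ or $N_H^G$; both preserve homotopies. On the source of $\Phi$ we form $Q$ from an exhaustive sequence $U_i$. On the target we form $(Q',\eta')$ from the sequence $\alpha^*U_i$, respectively $\Ind_H^GU_i$. There is a natural map
\[
 \mu\colon\Phi QX\to Q'\Phi X\qquad\text{with}\qquad\mu\circ\Phi\eta=\eta'.
\]
For $\alpha^*$ it is the identity. For the norm it is assembled from the maps
\[
 \Bigl(\prod_s[i_s,\infty)\Bigr)_+\wedge\bigwedge_s(Q_{U_{i_s}}X)_s\longrightarrow[i,\infty)_+\wedge Q_{\Ind_H^GU_i}(N_H^GX),\qquad i=\max_si_s.
\]
On the first factor these take the maximum. On the second they enlarge each $U_{i_s}$ to $U_i$ and then smash functions together, using $\bigwedge_s(\Lambda_{U_i})_s\cong\Lambda_{\Ind U_i}$. They respect the coend relations and the $G$-action.

Now let $f\colon X\to Y$ be a $\pi_*$-isomorphism of cofibrant modules. Since $QX$ is fibrant, there is $g\colon Y\to QX$ with $gf\simeq\eta_X$. Then $(Qf)gf\simeq\eta_Yf$, and fibrancy of $QY$ gives $(Qf)g\simeq\eta_Y$. Consider
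\[
 \Phi X\xrightarrow{\Phi f}\Phi Y\xrightarrow{\mu\circ\Phi g}Q'\Phi X\xrightarrow{Q'\Phi f}Q'\Phi Y.
\]
Both composites of two consecutive maps are homotopic to $\eta'$, hence are $\pi_*$-isomorphisms. By 2-out-of-6, so is $\Phi f$.
\end{proof}

\begin{lemma}\label{lem:constant}
The symmetric monoidal functor $r^*\colon\Cell(A)\to\Cell(A;D)$ induces an equivalence on localizations.
\end{lemma}
\begin{proof}
For a $G$-cell $c$, the map $D_+\wedge c$ is a composite of $\dim D+1$ cobase changes of coproducts of the $G$-cells $c\,\square\,(\partial\Delta^j\to\Delta^j)_+$. So $r_!$ preserves cellular objects. The counit $D_+\wedge Y\to Y$ is a homotopy equivalence.

On the fiber over $d\in D$, the unit is a natural map $X_d\to r_!X$ between functors which preserve colimits. It is a homotopy equivalence on constant families. By the gluing lemma and passage to the sequential colimit, it is a $\pi_*$-isomorphism for all cellular $X$. Hence $r_!$ preserves weak equivalences and induces an inverse of $r^*$.
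\end{proof}

\subsection{Bundles of Modules}\label{sub:bun}

Fix a $\Gamma$-ring $R$. Let $\cD$ be the ordinary category of the $\Gamma$-spaces $E=\Gamma\times\Delta^k$ and all continuous $\Gamma$-maps. Pullback of families defines a functor
\[
 \cM=\cM_R\colon\cD^\op\to\CMon(\CAT),\qquad E\mapsto\Fam(R;E).
\]
We write $\Fun_\cD$ and $\Fun^\otimes_\cD$ for the hom-categories of $\Fun(\cD^\op,\CAT)$ and $\Fun(\cD^\op,\CMon(\CAT))$. All diagrams below take values in ordinary categories, so these are categories of pseudonatural transformations.

For a $\Gamma$-space $Z$, let $Z_E$ be the set of $\Gamma$-maps $E\to Z$, equivalently of continuous maps $\Delta^k\to Z$. We apply this also to groups $K$ and to $\bL(V,W)$, with trivial $\Gamma$-action.

\begin{definition}
For an orthogonal $\Gamma$-space $Y$, let $\el(Y)(E)$ be the following category. Its objects are pairs $(V,y)$ with $V\in\bL$ and $y\in Y(V)_E$. A morphism $(V,y)\to(W,y')$ is an element $\psi\in\bL(V,W)_E$ with $\psi_*y=y'$ pointwise. A \emph{prebundle} on $Y$ is an object of $\Fun_\cD(\el(Y)^\op,\cM)$. It is a \emph{bundle} if it inverts all morphisms.

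For $M\in\umon_\Gamma$, the formula $(V,y)\otimes(W,y')=(V\oplus W,y\cdot y')$ makes $\el(M)$ a diagram of symmetric monoidal categories. A \emph{multiplicative prebundle} on $M$ is an object of $\Fun^\otimes_\cD(\el(M)^\op,\cM)$. We write $\Bun^\otimes(M)$ for the full subcategory of those which are bundles.
\end{definition}

As $\CMon(\CAT)$ is semiadditive, $\cM$ is a commutative monoid in $\Fun(\cD^\op,\CMon(\CAT))$. We obtain a functor $\Bun^\otimes\colon\umon_\Gamma^\op\to\CMon(\CAT)$, with the pointwise smash product.

For a $(\Gamma\times K)$-space $Z$, let $[Z/K](E)$ be the action groupoid of $K_E$ on $Z_E$. We identify groupoids with their opposites by inversion. There is a functor
\[
 j\colon[Z/K]\to\el(Y(Z,K,V)),\qquad z\mapsto(V,[z,\id]),
\]
which sends $k\in K_E$ to its action on $V$.

\begin{lemma}\label{lem:free}
Let $t=\PP(\coprod_iP_i)\in\cT$ with $P_i=P(\phi_i,V_i,D_i)$. Restriction along the functors $j$ gives an equivalence
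\[
 \Bun^\otimes(t)\simeq\prod_i\Fun_\cD([(\Gamma\times D_i)/G_i],\cM).
\]
The same restriction is bijective on morphisms from any multiplicative prebundle to a multiplicative bundle.
\end{lemma}
\begin{proof}
First consider $Y(Z,K,V)$. Principal bundles over a simplex are trivial, so every object of $\el(Y(Z,K,V))(E)$ has the form $e=(W,[z',\iota])$ with $z'\in Z_E$ and $\iota\in\bL(V,W)_E$. A morphism $jz\to e$ is a $\psi$ with $[z,\psi]=[z',\iota]$. This means that $\psi=\iota k$ for a unique $k\in K_E$ with $kz=z'$. Thus:
\begin{itemize}
\item[$(*)$] every object $e$ receives a morphism $\epsilon\colon ja\to e$, and any two such morphisms differ by a unique isomorphism of $a$.
\end{itemize}
In particular $j$ has a right adjoint for each $E$, so it identifies its source with the groupoid completion of its target.

Put $\cG=\coprod_i[(\Gamma\times D_i)/G_i]$. Since simplices are connected, the objectwise free symmetric monoidal groupoid on $\cG$ is $\Sym(\cG)=\coprod_n[Z_n/K_n]$. The symmetric monoidal extension $\Sym(\cG)\to\el(t)$ of the given functors is the coproduct of the functors $j$ for the summands of \eqref{eq:free}. We call it $j$ as well; it satisfies $(*)$. Groupoid completion preserves finite products, so
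\[
 \Bun^\otimes(t)\simeq\Fun_\cD^\otimes(\Sym(\cG),\cM)\simeq\Fun_\cD(\cG,\cM).
\]

A morphism $s$ from a prebundle $X'$ to a bundle $X$ satisfies $s_e=X(\epsilon)^{-1}\circ s_{ja}\circ X'(\epsilon)$. Conversely, given a monoidal transformation $j^*X'\to j^*X$, this formula is independent of $\epsilon$ by $(*)$. Morphisms of the form $ja\to e$ are stable under postcomposition, tensor products and pullback in $E$. So the formula defines a morphism of multiplicative prebundles. This proves the last claim.
\end{proof}

Let $\Fam_K(R;Z)$ be the category of $(\Gamma\times K)$-equivariant families over $Z$, with $K$ acting trivially on $R$. Such a family $X$ defines $\widehat X\in\Fun_\cD([Z/K],\cM)$ by $z\mapsto z^*X$. For a probe $P(\phi,V,D)$, this gives symmetric monoidal functors
\begin{equation}\label{eq:hat}
 \Fam(\phi^*R;D)\simeq\Fam_G(R;\Gamma\times D)\hookrightarrow\Fun_\cD([(\Gamma\times D)/G],\cM).
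\end{equation}
The equivalence is restriction to $\{1\}\times D$ and to its stabilizer, the graph of $\phi$. The second functor is fully faithful. Indeed, $\Gamma\times D$ is itself an object of $\cD$, so a system of maps $z^*X\to z^*X'$ compatible with pullback is the same as one $\Gamma$-map $X\to X'$. Compatibility with all the groups $G_E$ says exactly that this map is $G$-equivariant.

\begin{definition}
Let $t\in\cT$. A multiplicative bundle on $t$ is \emph{cellular} if, for every map $p\colon P(\phi,V,D)\to t$ from a probe, its restriction along $\el(p)\circ j$ lies in the essential image of $\Cell(\phi^*R;D)$ under \eqref{eq:hat}. A morphism of cellular bundles is a \emph{weak equivalence} if all these restrictions are weak equivalences. We write $\cC_R(t)\subseteq\Bun^\otimes(t)$ for the resulting category with weak equivalences.
\end{definition}

Both conditions refer to all maps from probes, so they are preserved by pullback along every morphism of $\cT$. The main point is that they can be tested on generators.

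\begin{proposition}\label{prop:generators}
For $t$ as in Lemma \ref{lem:free}, restriction to the generating probes is an equivalence of categories with weak equivalences
\[
 \cC_R(t)\simeq\prod_i\Cell(\phi_i^*R;D_i).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:free} and \eqref{eq:hat}, a tuple $(X_i)$ in the right side determines a multiplicative bundle $X$, and this assignment is fully faithful. Let $p\colon P(\phi,W,D)\to t$ be a map from a probe, with $\phi\colon G\to\Gamma$. We must show that the restriction of $X$ along $p$ is cellular, and that it is a homotopical functor of $(X_i)$.

The map $p$ is a map $D\to Y(Z_n,K_n,V_n)(W)^\phi$ for one index $n$. Let $S=\coprod_i\{1,\dots,n_i\}$, and write $i(s)$ for the index of $s\in S$. Since $X$ is symmetric monoidal, its restriction to $[Z_n/K_n]$ is $\widehat{X^n}$, where
\[
 X^n=\bigwedge_{s\in S}\mathrm{pr}_s^*X_{i(s)}\in\Fam_{K_n}(R;Z_n)
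\]
and the symmetric groups permute the factors.

Pull back the principal $K_n$-bundle $Z_n\times\bL(V_n,W)\to Y(Z_n,K_n,V_n)(W)$ to $D$, and trivialize it. The group $G$ acts on it by bundle automorphisms, which gives a continuous map $D\to\Hom(G,K_n)$. The conjugacy classes in $\Hom(G,K_n)$ are open \cite[Appendix A]{Global}, and they are homogeneous spaces of $K_n$. As $D$ is contractible, we may change the trivialization so that this map is constant, with value $\alpha$. We obtain a continuous lift $(z,\iota)\colon D\to Z_n\times\bL(V_n,W)$ of $p$ with
\begin{equation}\label{eq:lift}
 \phi(g)\alpha(g)z=z\quad\text{and}\quad g\iota=\iota\alpha(g)\qquad\text{for all }g\in G.
\end{equation}
By the first equation, $\tilde z(\gamma,d)=\gamma z(d)$ and $\alpha$ define a functor $q\colon[(\Gamma\times D)/G]\to[Z_n/K_n]$. By the second, $\iota$ is a natural transformation $j\circ q\Rightarrow\el(p)\circ j$. The bundle $X$ inverts it. So the restriction of $X$ along $p$ is given by the family $\tilde z^*\alpha^*X^n$, naturally in $(X_i)$.

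We now unravel this family over $D$. The homomorphism $\alpha$ makes $S$ a $G$-set. For $s\in S$, let $H_s\leq G$ be the stabilizer and let $\alpha_s\colon H_s\to G_{i(s)}$ be the $s$-component of $\alpha$. Write $(\gamma_s,f_s)\colon D\to\Gamma\times D_{i(s)}$ for the $s$-component of $z$. By \eqref{eq:lift} we have $\phi(h)\gamma_s=\gamma_s\phi_{i(s)}(\alpha_s(h))$ for $h\in H_s$. Acting by $\gamma_s$ is therefore a $D$-family of isomorphisms of $H_s$-rings
\[
 \gamma_s\colon\alpha_s^*\phi_{i(s)}^*R\to\res^G_{H_s}\phi^*R.
\]
Write $(\gamma_s)_!$ for extension of scalars along it. Grouping the smash factors by $G$-orbits, the family $\tilde z^*\alpha^*X^n$ becomes
\begin{equation}\label{eq:formula}
 \bigwedge_{[s]\in S/G}N_{H_s}^G\bigl((\gamma_s)_!\,\alpha_s^*f_s^*X_{i(s)}\bigr)\in\Fam(\phi^*R;D).
\end{equation}
Lemmas \ref{lem:cell} and \ref{lem:homotopical} finish the proof.
\end{proof}

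\begin{theorem}\label{thm:mod}
Localizing $\cC_R$ at its weak equivalences gives a static $\cT$-algebra
\[
 \cK_R\colon\cT^\op\to\CMon(\CAT),
\]
functorial in the $\Gamma$-ring $R$, with the following properties.
\begin{enumerate}
\item $\cK_R(\phi,V,D)\simeq\Mod_{\phi^*R}(\Sp_G)$, and maps of rings act by extension of scalars.
\item The restrictions and transfers of $\cK_R$ are the derived functors of $\alpha^*$ and $N_H^G$.
\item $\cK_R\circ\beta_!\simeq\cK_{\beta^*R}$ for $\beta\colon\Gamma'\to\Gamma$, naturally in $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:generators} and Lemmas \ref{lem:cell} and \ref{lem:homotopical}, $\cC_R(t)$ is a symmetric monoidal subcategory of $\Bun^\otimes(t)$ whose tensor product is homotopical, and $\cC_R$ preserves finite products. Extension of scalars makes $\cM_R$, and hence $\Bun^\otimes$, functorial in $R$. By the same results it restricts to homotopical functors between the $\cC_R(t)$. Localization preserves finite products \cite[Proposition 4.1.7.2]{HA}, so we obtain the $\cT$-algebra $\cK_R$. Point (1) is Lemma \ref{lem:constant}.

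We compute the remaining structure maps with \eqref{eq:formula}. For the restriction along $\alpha$, the set $S$ is a point, and we can take $\alpha_s=\alpha$ and $\gamma_s=1$. So we get $\alpha^*$. In particular an inclusion $V\subseteq V'$ induces the identity, and Lemma \ref{lem:constant} shows that $\cK_R$ is static. For the transfer we have $S=G/H$, and at $s=eH$ we can take $\alpha_s=\id_H$ and $\gamma_s=1$. So we get $N_H^G$. This proves (2).

For (3), precompose with the functor $\Gamma\times_{\Gamma'}-\colon\cD_{\Gamma'}\to\cD_\Gamma$. This turns $\el(M)$ into $\el(\beta^*M)$ and $\cM_R$ into $\cM_{\beta^*R}$. Using the unit $t\to\beta^*\beta_!t$, we get natural symmetric monoidal functors
\[
 \Bun^\otimes(\beta_!t)\to\Bun^\otimes(\beta^*\beta_!t)\to\Bun^\otimes(t),\qquad t\in\cT_{\Gamma'}.
\]
On a generating probe $P(\phi,V,D)$ of $t$, the composite is pullback along $\Gamma'\times D\to\Gamma\times D$. Under \eqref{eq:hat} this is the identity of $\Fam(\phi^*\beta^*R;D)$. By Proposition \ref{prop:generators} it restricts to an equivalence $\cC_R(\beta_!t)\simeq\cC_{\beta^*R}(t)$ of categories with weak equivalences.
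\end{proof}

\section{Global Picard Spaces}\label{sec:pic}

\subsection{The Picard Monoid}

\begin{construction}\label{con:pic}
The functor $\Pic$ preserves products, and the Picard space of a presentably symmetric monoidal category is small. So $\Pic\circ\cK_R$ is a static $\cT$-algebra, and we define
\[
 \pic_\Gamma(R)\coloneqq\Rea(\Pic\circ\cK_R).
\]
By Theorem \ref{thm:mod}(1), a $\Gamma$-global equivalence $R\to R'$ induces an equivalence $\cK_R\simeq\cK_{R'}$. We therefore obtain a functor $\pic_\Gamma\colon\UCom_{\Gamma\dgl}\to\UMon_{\Gamma\dgl}$.
\end{construction}

\begin{theorem}\label{thm:pic}
The functor $\pic_\Gamma$ satisfies parts (1) and (3) of Theorem \ref{A}.
\end{theorem}
\begin{proof}
Corollary \ref{cor:static} and Theorem \ref{thm:mod}(1) identify the fixed points as spaces. Theorems \ref{thm:real}(1) and \ref{thm:mod}(2) identify the restrictions and transfers. Part (3) follows from Theorems \ref{thm:real}(3) and \ref{thm:mod}(3).

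It remains to compare the $\E_\infty$-structures. The tensor product makes $\Pic\circ\cK_R$ a commutative monoid in static $\cT$-algebras. On these, $\Rea(-)^\phi$ is a functor to $\CMon(\Spc)$ preserving finite products. So $\pic_\Gamma(R)^\phi$ lifts to $\CMon(\CMon(\Spc))$. One of its two structures comes from the ultra-commutative multiplication, and the other is that of $\Pic(\Mod_{\phi^*R}(\Sp_G))$. They agree because the two forgetful functors $\CMon(\CMon(\Spc))\to\CMon(\Spc)$ are equivalent, see e.g.\ \cite[Section 2.1]{Put}.
\end{proof}

\begin{remark}
If $R\to R'$ is only a $\pi_*$-isomorphism of $\Gamma$-rings, then $\pic_\Gamma(R)^\phi\to\pic_\Gamma(R')^\phi$ is still an equivalence for every subgroup inclusion $\phi$. So $\pic_\Gamma$ descends to the localizations of both sides at the $\Gamma$-equivariant equivalences. This is the counterpart of \cite[Theorem A(1)]{Put}.
\end{remark}

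\begin{remark}\label{rem:finite}
If only finite groups are considered, grouplike ultra-commutative monoids deloop to connective equivariant or global spectra, see \cite{Lenz}. Delooping $\pic_\Gamma(R)$ then gives spectra with the same fixed points as in \cite[Theorem A]{Put}. We do not use this, and we do not claim an identification of the two constructions as functors.
\end{remark}

\subsection{Comparison with the Units}

\begin{theorem}\label{thm:units}
There is a natural map $\Omega\,\pic_\Gamma(R)\to\Omega^\bullet R$ in $\UMon_{\Gamma\dgl}$ which exhibits its source as the units of its target.
\end{theorem}
\begin{proof}
Let $\End(t)=\Map_{\cK_R(t)}(\one,\one)$. This is a static $\cT$-algebra, and $\Omega(\Pic\circ\cK_R)\subseteq\End$ consists of the components of the equivalences. By Corollary \ref{cor:static} it suffices to construct a natural equivalence $\Omega^\bullet R\simeq\Rea(\End)$ which induces the standard isomorphisms $\pi_0^G(\phi^*R)\cong\pi_0\Map(\one,\one)$.

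\emph{Step 1: the map.} On any $t\in\cT$ there is a multiplicative prebundle $\Lambda$, which sends $(V,y)\in\el(t)(E)$ to the constant family $R\wedge\Lambda_V$ over $E$. Points of $(\Omega^\bullet R)(V)$ are $R$-module maps $R\wedge\Lambda_V\to R$. Hence a morphism $x\colon t\to\Omega^\bullet R$ in $\umon_\Gamma$ defines a morphism of multiplicative prebundles $\hat x\colon\Lambda\to\one$, with component $x(y)$ at $(V,y)$. The trivial morphism gives $\lambda\colon\Lambda\to\one$.

Let $\cZ_x(t)$ be the category of tuples $(X,s,u,v)$, where $X\in\cC_R(t)$ and
\[
 s\colon\Lambda\to X,\qquad u,v\colon X\to\one,\qquad us=\lambda,\quad vs=\hat x,
\]
with $u$ a weak equivalence. Morphisms are maps $X\to X'$ compatible with $s,u,v$. Put $\cZ(t)=\coprod_x\cZ_x(t)$. This is functorial in $t$ and $R$. The category of diagrams $\one\xleftarrow{\simeq}X\to\one$ in $\cK_R(t)$ is a space, naturally equivalent to $\End(t)$. On classifying spaces we thus get natural maps
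\[
 h_{\Omega^\bullet R}(t)\longleftarrow|\cZ(t)|\longrightarrow\End(t),\qquad x\mathrel{\leftarrow\!\shortmid}(X,s,u,v)\mapsto vu^{-1}.
\]

By Lemma \ref{lem:free} and Proposition \ref{prop:generators}, the data $(X,s,u,v)$ can be specified separately on the generating probes of $t$. On $P(\phi,V,D)$ the prebundle $\Lambda$ restricts to $r^*(\phi^*R\wedge\Lambda_V)$. This family is cellular, with one cell given by $B=*$ and $\xi=\nu=V$. Its map $\lambda$ to the unit is a weak equivalence by (S1) and (S2). So $\cZ_x(t)$ has an initial object, for which $s$ is the identity on each generating probe. The left map above is therefore an equivalence, and we obtain
\[
 \theta\colon h_{\Omega^\bullet R}\to\End,\qquad\Rea(\theta)\colon\Omega^\bullet R\to\Rea(\End).
\]

\emph{Step 2: its effect in one level.} Fix $\phi$ and $V$, and put $A=\phi^*R$ and $L=A\wedge\Lambda_V$. For $Y\in\Cell(A)$, localization gives maps
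\[
 \Hom(\Delta^k_+\wedge L,Y)=\Hom_{\Cell(A;\Delta^k)}(r^*L,r^*Y)\to\Map_{\cK_R(\phi,V,\Delta^k)}(r^*L,r^*Y).
\]
By Lemma \ref{lem:constant}, their colimit over $[k]\in\Delta^\op$ is a map
\[
 \kappa_Y\colon\map_A(L,Y)\to\Map_{\Mod_A(\Sp_G)}(L,Y)
\]
from the topological space of equivariant module maps to the derived mapping space. It is natural in $Y$.

Its source is a colimit of corepresented functors of $Y$. By the Yoneda lemma, natural transformations between these two functors are classified by
\[
 \lim_{[k]\in\Delta}\Map(L,\Delta^k_+\wedge L)\simeq\Map(L,L),
\]
through evaluation at $\id_L$. Both $\kappa$ and the standard comparison map of the topological model category (S1) send $\id_L$ to $\id_L$. Hence they are homotopic.

The initial objects of Step 1 are preserved by the simplicial operators in the variable $\Delta^k$. So the restriction of $\Rea(\theta)^\phi$ to $(\Omega^\bullet R)(V)^\phi=\map_A(L,A)$ is
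\[
 \map_A(L,A)\xrightarrow{\kappa_A}\Map(L,A)\xleftarrow[\simeq]{\lambda^*}\Map(A,A)\simeq\Omega^\infty(A^G).
\]
By the above, this is homotopic to the canonical map $\map_*(S^V,A(V))^G\to\Omega^\infty(A^G)$.

\emph{Step 3: conclusion.} The canonical maps exhibit $\Omega^\infty(A^G)$ as the colimit over $V$. Every map from a finite complex to $(\Omega^\bullet R)^\phi$ factors through one level. So $\Rea(\theta)^\phi$ induces the standard bijection on free homotopy classes of maps from finite complexes. Source and target are infinite loop spaces, so all their components are simple, and $\Rea(\theta)^\phi$ is an equivalence. We conclude by Lemma \ref{lem:lex}.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{An Obstruction to Genuine Deloopings}\label{sec:no}

From now on $\Gamma=1$. Let $\TT=U(1)$, and let $C\leq\TT$ be the subgroup of order $3$.

\subsection{Orbit Loops}

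Let $Y$ be a based $\TT$-space such that $Y^C$ is a grouplike $H$-space with the base point as unit. For $y\in Y^C$, consider the loop
\[
 \TT/C\to Y^C,\qquad t\mapsto(ty)\cdot y^{-1}.
\]
It lies in the unit component, where free and based homotopy classes of loops agree. We write $\partial y\in\pi_1(Y^C)$ for its class. This is natural for based $\TT$-maps which are $H$-maps on $C$-fixed points. The following is a standard consequence of the dimension shifting transfer.

\begin{lemma}\label{lem:obstruction}
Let $Y=\Omega^\infty X$ for some $X\in\Sp_\TT$. Then $2\,\partial y$ lies in the image of $\pi_1(Y^\TT)\to\pi_1(Y^C)$ for every $y\in Y^C$.
\end{lemma}
\begin{proof}
The point $y$ gives a $\TT$-map $\bar y\colon\Sigma^\infty_+\TT/C\to X$. As a $C$-spectrum, the source is $\Sph\oplus\Sph^1$, where $\Sph^1$ is the fiber of the collapse to $\Sph$. The restriction of $\bar y$ to $\Sph^1$ is $\partial y$.

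Embed $\TT/C$ as the unit circle of its standard two-dimensional representation $W$. Its tangent bundle is equivariantly trivial, so the Pontryagin--Thom collapse gives a $\TT/C$-map $S^W\wedge S^1\to S^W\wedge(\TT/C)_+$ of degree $\pm1$ on the top cell. Let $\tau\colon\Sph^1\to\Sigma^\infty_+\TT/C$ be the resulting map in $\Sp_\TT$. Since $C$ acts trivially on these spaces, the restriction of $\tau$ to $C$ is inflated from a nonequivariant map $(a,\pm1)\colon\Sph^1\to\Sph\oplus\Sph^1$. Here $a\in\pi_1\Sph=\Z/2$. So $2\,\bar y\tau$ restricts to $\pm2\,\partial y$.
\end{proof}

\subsection{The Example}

\begin{construction}\label{con:example}
Let $C$ act on $\mathbb C=\mathbb R^2$ by scalars. Put $B=\bL(\mathbb C,-)/C$ and $M_0=\PP B$, a cofibrant ultra-commutative monoid. Choose a global group completion $M_0\to M$ with $M$ cofibrant, and define
\[
 R\coloneqq\Sigma^\infty_+M.
\]
Write $\cU=\cU_\TT$. The underlying $\TT$-spaces of $M_0$ and $M$ are $X_0=M_0(\cU)$ and $X=M(\cU)$. An equivariant isometric embedding $\cU^2\to\cU$ gives them $\TT$-equivariant multiplications. We use the following properties.
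\begin{enumerate}
\item[(G1)] For $H\leq\TT$, the monoid $\pi_0X^H$ is the group completion of $\pi_0X_0^H$, and $H_*(X^H)$ is the localization of $H_*(X_0^H)$ at $\pi_0X_0^H$ \cite[Section 2.5]{Global}.
\item[(G2)] The underlying $\TT$-spectrum of $R$ is $\Sigma^\infty_+X$. The morphism of ultra-commutative monoids $M\to\Omega^\bullet R$ gives the unit $X\to\Omega^\infty\Sigma^\infty_+X$ on underlying $\TT$-spaces \cite[Section 4.1]{Global}.
\end{enumerate}
\end{construction}

We construct two invariants of $X^C$. Let $Z=\bL(\mathbb C,\cU)^C/C$ be the quotient of the contractible space of $C$-equivariant embeddings by the free action of $C$ on the source. It is a $\TT$-invariant open and closed subspace of $B(\cU)^C$. We have $H_1(Z)\cong C\cong\Z/3$. Every orbit loop $\TT/C\to Z$ lifts to a path from $\iota$ to $\zeta\iota=\iota\zeta$, where $\zeta=e^{2\pi i/3}$. So these loops all represent the same generator, which we call $1$.

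A point of $X_0$ is a finite set of pairwise orthogonal points of $B(\cU)$. For a $C$-fixed configuration, we call the subset of its points lying in $Z$ its \emph{core}. The cores form an open and closed part of the tautological finite covering of $X_0^C$, and hence a finite covering themselves. This covering maps to $Z$. We obtain
\[
 \deg\colon\pi_0X_0^C\to\Z\qquad\text{and}\qquad\ell\colon H_1(X_0^C)\to H_1(Z)=\Z/3.
\]
Here $\deg$ counts the points of the core, and $\ell$ is the transfer of the covering followed by its map to $Z$. In other words, $\ell$ sends a loop to the cycle swept out by its core.

Multiplication takes unions of cores, after applying $\TT$-equivariant isometric embeddings of $\cU$, and these act as the identity on $H_1(Z)$. So $\deg$ is additive, and $\ell$ is invariant under translation by $\pi_0X_0^C$. By (G1) they extend to a homomorphism $\deg\colon\pi_0X^C\to\Z$ and a translation invariant homomorphism $\ell\colon H_1(X^C)\to\Z/3$. Translation invariance implies that $\ell$ is additive on pointwise products of loops.

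\begin{lemma}\label{lem:degree}
\begin{enumerate}
\item The homomorphism $\ell$ vanishes on the image of $H_1(X^\TT)$.
\item Let $C\leq H\leq\TT$ with $H$ finite, and let $m\in X^H$. Then $\deg(m)/[H:C]$ lies in $\Z_{(3)}$, and its reduction modulo $3$ is the value of $\ell$ on the orbit loop $\TT/H\to X^C$, $t\mapsto tm$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a subgroup $K$ with $C\leq K\leq\TT$ fixes a point $[\iota]\in Z$. Then $k\iota=\iota\rho(k)$ for a homomorphism $\rho\colon K\to C$ which is the identity on $C$. Hence $K$ is finite and $[K:C]$ is prime to $3$.

As $\TT$ is connected, it fixes every point of a $\TT$-fixed configuration. Such a configuration therefore has empty core, and $\ell$ vanishes on $H_1(X_0^\TT)$. By (G1) and translation invariance, it vanishes on $H_1(X^\TT)$. This proves (1).

In (2), both quantities are additive in $[m]\in\pi_0X^H$, because the multiplication is $\TT$-equivariant. By (G1) we may assume that $m\in X_0^H$. Its core is a finite $H$-set, and both quantities are sums over its orbits. An orbit with stabilizer $K$ contributes
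\[
 [H:K]/[H:C]=1/[K:C]\in\Z_{(3)}
\]
to the first. As $t$ runs once around $\TT/H$, the points of this orbit together sweep out an orbit loop $\TT/K\to Z$ exactly once. The $[K:C]$-fold multiple of that loop is an orbit loop $\TT/C\to Z$, which has class $1$. So the contribution to $\ell$ is $1/[K:C]$ as well.
\end{proof}

\begin{theorem}\label{thm:no}
Let $R$ be as in Construction \ref{con:example}, and let $Y$ be the underlying $\TT$-space of $\GL_1(R)$. There is a point $y\in Y^C$ such that $2\,\partial y$, formed using the multiplication of $R$, is not in the image of $\pi_1(Y^\TT)$.
\end{theorem}
\begin{proof}
Subtracting $1$ identifies $\pi_1(Y^H,1)$ with $\pi_1^H(R)=\pi_1^H(\Sigma^\infty_+X)$, compatibly with restriction. Let $\ell_0\colon H_1(X^C)\to\Z/3$ agree with $\ell$ on the components of degree $0$ and vanish on all other components. Using geometric fixed points and the Hurewicz map, define
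\[
 \chi\colon\pi_1^C(\Sigma^\infty_+X)\xrightarrow{\Phi^C}\pi_1(\Sigma^\infty_+X^C)\to H_1(X^C)\xrightarrow{\ell_0}\Z/3.
\]

We first show that $\chi\circ\res^\TT_C=0$. The tom Dieck splitting \cite[Chapter V]{LMS} gives an isomorphism, natural in $X$,
\[
 \pi_1^\TT(\Sigma^\infty_+X)\cong\pi_1(\Sigma^\infty_+X^\TT)\oplus\bigoplus_{H\text{ finite}}\pi_0\bigl(\Sigma^\infty_+(X^H)_{h\TT/H}\bigr).
\]
The summand for $H$ is the free abelian group on $\pi_0X^H$. By naturality, $\pi_1^\TT(\Sigma^\infty_+X)$ is generated by the images of the groups $\pi_1^\TT(\Sigma^\infty_+W)$ under two kinds of $\TT$-maps $W\to X$: the inclusion of $X^\TT$, and the orbit maps $\TT/H\to X$ of points $m\in X^H$ with $H$ finite. It is thus enough to show that $\ell_0$ vanishes on the image of $H_1(W^C)$ in each case.

For $W=X^\TT$ this follows from Lemma \ref{lem:degree}(1). For $W=\TT/H$ with $C\not\leq H$, the space $W^C$ is empty. If $C\leq H$, then $H_1(W^C)$ is generated by the orbit loop of $m$. If $\deg(m)\neq0$, then $\ell_0$ vanishes on this loop by definition. If $\deg(m)=0$, it vanishes by Lemma \ref{lem:degree}(2).

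Now let $u\in X^C$ be the image of a configuration consisting of one point of $Z$, so that $\deg(u)=1$. Since $M$ is grouplike, the multiplicative map $X\to\Omega^\infty\Sigma^\infty_+X$ of (G2) lands in $Y$. Let $y$ be the image of $u$. Then $\partial y$ is the image of the loop $t\mapsto(tu)\cdot u^{-1}$ in $X^C$. This loop lies in a component of degree $0$, and it is a translate of the orbit loop of $u$. By Lemma \ref{lem:degree}(2) for $H=C$, we get $\chi(\partial y)=1$. Hence $\chi(2\,\partial y)=2\neq0$ in $\Z/3$, and $2\,\partial y$ is not restricted from $\TT$.
\end{proof}

\begin{corollary}\label{cor:no}
The ring spectrum $R$ of Construction \ref{con:example} satisfies Theorem \ref{B}.
\end{corollary}
\begin{proof}
A compact Lie group of positive dimension contains a circle, so after restriction we may assume $G=\TT$. Suppose that the underlying $\TT$-space of $\pic(R)$ is equivalent to $\Omega^\infty X'$ with $X'\in\Sp_\TT$. After translating by a $\TT$-fixed point, we may assume that the equivalence is based.

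Taking loops and using Theorem \ref{thm:units}, we obtain a based equivalence $Y\simeq\Omega^\infty\Omega X'$, where $Y$ is the underlying $\TT$-space of $\GL_1(R)$. On $C$-fixed points it is an $H$-map, since by the Eckmann--Hilton argument the multiplications on both sides agree with concatenation of loops. Now Lemma \ref{lem:obstruction} contradicts Theorem \ref{thm:no}. The last sentence of Theorem \ref{B} follows because a global spectrum has an underlying genuine $\TT$-spectrum.
\end{proof}

\begin{remark}
Theorem \ref{B} rules out a genuine delooping for all rings at once. It does not decide whether $\pic(R)$ has one for a particular ring such as $R=\Sph$.
\end{remark}

\begin{thebibliography}{DHLPS23}

\bibitem[Bar23]{Barrero} M.~Barrero, \emph{Operads in unstable global homotopy theory}, Algebr. Geom. Topol. \textbf{23} (2023).

\bibitem[Ber06]{Bergner} J.~Bergner, \emph{Rigidification of algebras over multi-sorted theories}, Algebr. Geom. Topol. \textbf{6} (2006).

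\bibitem[BH21]{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[BL26]{BL} E.~Brink and T.~Lenz, \emph{Global $\infty$-categories and global Thom spectra}, arXiv:2608.28504.

\bibitem[Cis19]{Cisinski} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[CW91]{CW} S.~Costenoble and S.~Waner, \emph{Fixed set systems of equivariant infinite loop spaces}, Trans. Amer. Math. Soc. \textbf{326} (1991).

\bibitem[DHLPS23]{DHLPS} D.~Degrijse, M.~Hausmann, W.~L\"uck, I.~Patchkoria and S.~Schwede, \emph{Proper equivariant stable homotopy theory}, Mem. Amer. Math. Soc. \textbf{288} (2023), arXiv:1908.00779.

\bibitem[GH07]{GH} D.~Gepner and A.~Henriques, \emph{Homotopy theory of orbispaces}, arXiv:math/0701916.

\bibitem[GM97]{GM} J.~P.~C.~Greenlees and J.~P.~May, \emph{Localization and completion theorems for $MU$-module spectra}, Ann. of Math. \textbf{146} (1997).

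\bibitem[HHR16]{HHR} M.~Hill, M.~Hopkins and D.~Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016).

\bibitem[HJS26]{HJS} K.~Hilman, B.~Juran and N.~Stewart, \emph{Normed idempotence of spectra and distributivity in equivariant higher algebra}, arXiv:2610.22074.

\bibitem[Ill83]{Illman} S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983).

\bibitem[KMZ26]{KMZ} H.~J.~Kong, J.~P.~May and F.~Zou, \emph{Orbital presheaves in equivariant infinite loop space theory}, arXiv:2607.12141.

\bibitem[Kro07]{Kro} T.~Kro, \emph{Model structure on operads in orthogonal spectra}, Homology Homotopy Appl. \textbf{9} (2007).

\bibitem[Len25]{Lenz} T.~Lenz, \emph{$G$-global homotopy theory and algebraic $K$-theory}, Mem. Amer. Math. Soc., no.~1545 (2025).

\bibitem[LLP25]{LLP} T.~Lenz, S.~Linskens and P.~P\"utzst\"uck, \emph{Norms in equivariant homotopy theory}, arXiv:2503.02839.

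\bibitem[LMS86]{LMS} L.~G.~Lewis, J.~P.~May and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. \textbf{1213}, Springer, 1986.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MM02]{MM} M.~Mandell and J.~P.~May, \emph{Equivariant orthogonal spectra and $S$-modules}, Mem. Amer. Math. Soc. \textbf{159} (2002).

\bibitem[MNN17]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017).

\bibitem[MS06]{MS} J.~P.~May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. \textbf{132}, Amer. Math. Soc., 2006.

\bibitem[P\"ut25]{Put} P.~P\"utzst\"uck, \emph{Global Picard spectra and Borel parametrized algebra}, arXiv:2503.04456.

\bibitem[Sch18]{Global} S.~Schwede, \emph{Global homotopy theory}, Cambridge University Press, 2018, arXiv:1802.09382.

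\bibitem[Seg74]{Segal} G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974).

\bibitem[SS00]{SS} S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. \textbf{80} (2000).

\end{thebibliography}

\end{document}
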